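\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[top=35truemm, bottom=30truemm, left=30truemm, right=30truemm]{geometry}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SI}{\mathfrak{S}_I}

\title{The optimal second law-type work relation\\ in non-equilibrium steady states\\ of one-dimensional quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Non-Equilibrium Steady State of a finite range spin or fermion chain whose two halves start at inverse temperatures $\beta_L,\beta_R$, and determine exactly the supremum of the work density extracted by cyclic operations. Under two of the three assumptions with which Yamaga obtained an upper bound, this supremum equals the classical maximal work of two bodies whose heat capacities add up to that of the chain. It is $O((\beta_L-\beta_R)^2)$, and for reflection symmetric chains it is determined by the equilibrium pressure alone. It is approached by translationally invariant operations of finite range. The last statement follows from an exact formula for the optimal work density of an arbitrary translationally invariant state, which holds for every finite range interaction and needs no scattering assumption.
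\end{abstract}

\section{Introduction}
Equilibrium states yield no work under cyclic operations \cite{PW,L}. A non-equilibrium steady state (NESS) between reservoirs at inverse temperatures $\beta_L>\beta_R$ does yield work, in an amount proportional to the volume on which one operates. For one-dimensional lattice systems, Yamaga \cite{Y} derived from three assumptions on the dynamics the bound
\begin{equation}\label{old}
w\le\frac{\beta_L-\beta_R}{\beta_L+\beta_R}\,c(\beta_L,\beta_R)
\end{equation}
on the work per site, and showed that no operation attains it. The coefficient $c$ is defined through an auxiliary interaction obtained from scattering theory. In this paper we find the least upper bound of $w$.

The bounds known in other settings are entropic. A unitary cannot lower the energy below that of the Gibbs state with the same entropy \cite{ABN}, and for many independent copies this limit is approached by global unitaries \cite{AF}. For interacting lattice systems, Hokkyo and Ueda \cite{HU1} and Chiba, Yoneta, Hamazaki and Shimizu \cite{CYHS} established second laws for local and for spatially homogeneous driving. The result closest to ours is \cite{HU2}. It bounds the work density of homogeneous operations in terms of the entropy density of the spatially averaged state, and saturation of the bounds given there is shown in special examples. If a heat bath and thermal operations are allowed, the optimal work from ergodic states is known \cite{FSKNB}; see \cite{MWT} for a recent state-independent protocol with Gibbs-preserving maps. Those operations are not required to be local.

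We prove two theorems. The first (Theorem \ref{general}) gives the optimal work density of every translationally invariant state of a chain, and shows that translationally invariant operations of finite range suffice to approach it. Thus in one dimension the bound of \cite{HU2} is sharp for all ergodic states, and for non-ergodic states we obtain the exact value, which can be smaller. The difficulty is that such an operation cannot divide the chain into fixed blocks. We let rare patterns in the state itself define the blocks, adapting the marker method of symbolic dynamics \cite{H,KS}.

The second theorem (Theorem \ref{main}) evaluates the optimum in the NESS. We show that its energy and entropy densities split into a left and a right part, each obeying $ds=\beta\,de$. For the XY chain the entropy density is known from an explicit calculation \cite{As}. Our argument uses only the existence and completeness of the M{\o}ller morphism. One consequence is that $c(\beta_L,\beta_R)$ in (\ref{old}) can be replaced by the difference of the equilibrium energy densities of the two reservoirs, which itself vanishes as $\beta_L\to\beta_R$.

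Section 2 fixes the setting and lists the standard facts that we use. Section 3 contains the two theorems and their proofs. In section 4 we apply them to the free Fermi gas on $\Z$ and compare with (\ref{old}).

\section{Lattice Systems and Non-Equilibrium Steady States}
Let $\A$ be the quasi-local algebra of a spin chain, or of a fermion chain with finitely many modes per site. The algebra of $X\subset\Z$ is $\A_X$, with $\A_{\{x\}}\cong M(d,\mathbb{C})$, $d\ge2$. Translations are denoted by $v_x$, the tracial state by $\tau$, and the set of translationally invariant states by $\SI$. All intervals of sites are subsets of $\Z$. For spins, every operator and state counts as even. For fermions, interactions are even, $\otimes$ denotes the product of even states, and even operators on a finite interval are identified with parity preserving spin operators by the Jordan--Wigner transformation.

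For $A\in\A_{[0,k)}$ and a finite interval $J$ put
\[ A_J=\sum_{x:\,[x,x+k)\subset J}v_x(A). \]
Enlarging $k$ changes $A_J$ by an operator bounded uniformly in $J$. We fix a translationally invariant finite range interaction $\Phi$, with local Hamiltonians $H_J(\Phi)=\sum_{X\subset J}\Phi(X)$, and set $h=\sum_{\min X=0}\Phi(X)$. Then $H_J(\Phi)-h_J$ is bounded uniformly in $J$, and the energy density of $\phi\in\SI$ is $e(\phi)=\phi(h)$. The von Neumann entropy of a state $\psi$ restricted to $\A_J$ is written $S_J(\psi)$.

We use the following facts. See \cite{BR,OP}, and \cite{AM} for fermions.
\begin{description}
\item[(F1)] States in $\SI$ are even, and $S_J$ is subadditive in $J$. The mean entropy $s(\phi)=\lim_nS_{[0,n)}(\phi)/n=\inf_nS_{[0,n)}(\phi)/n$ is affine and upper semicontinuous on $\SI$, and equals $\log d$ only at $\tau$. Each $\phi\in\SI$ has a unique decomposition $\phi=\int\nu\,d\mu_\phi(\nu)$ into ergodic (extremal) states. A state $\nu\in\SI$ is ergodic if and only if $\nu((A_{[0,n)}/n-\nu(A))^2)\to0$ for all even local $A=A^*$.
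\item[(F2)] A finite range interaction with uniformly bounded terms, on $\Z$ or on a half line, has exactly one KMS state at each temperature \cite{A2}. The KMS state $\omega_\beta$ of $\Phi$ is ergodic and maximizes $s-\beta e$ on $\SI$. The maximum is the pressure $p(\beta)=\lim|J|^{-1}\log\mathrm{Tr}\,e^{-\beta H_J(\Phi)}$. It is real analytic \cite{A1}, and $e(\omega_\beta)=-p'(\beta)$. We put $\omega_0=\tau$.
\item[(F3)] Araki's relative entropy $S(\cdot\|\cdot)$ is monotone under unital completely positive maps. Removing the terms of $\Phi$ that cross the boundary of $J$ perturbs $\omega_\beta$ into a product $\rho_J\otimes\eta_J$ on $\A=\A_J\otimes(\A_J'\cap\A)$, where $\rho_J$ is the Gibbs state of $H_J(\Phi)$. By the perturbation formula for the relative entropy, $S(\psi\|\omega_\beta)$ and $S(\psi\|\rho_J\otimes\eta_J)$ differ by at most a constant $C_\beta$, independent of $J$ and of the state $\psi$.
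\end{description}

Operations are those of \cite{Y}. Let $\Lambda_N=[-N,N]$.
\begin{dfn}[cyclic operation]
A cyclic operation is an interaction $\Phi_t$, continuous in $t$ and equal to $\Phi$ for $t\notin(0,T)$, such that $\sup_{x,y}\sum_{Z\ni x,y}(|x-y|+1)^2\sup_t\|\Phi_t(Z)\|<\infty$. It is called uniform if it is translationally invariant and its range is bounded independently of $t$. If $U_N$ is the propagator of $H_{\Lambda_N}(\Phi_t)$ from $0$ to $T$, the work density extracted from a state $\phi$ is
\[ w(\phi,\Phi_\cdot)=\varlimsup_{N\to\infty}\frac1{|\Lambda_N|}\,\phi\big(H_{\Lambda_N}(\Phi)-U_N^*H_{\Lambda_N}(\Phi)U_N\big). \]
\end{dfn}
By \cite[Lemma 3.5]{Y}, $U_N^*\cdot U_N$ may be replaced here by its thermodynamic limit $\theta$, so this agrees with the work density of \cite{Y} whenever the latter exists. For a uniform operation and $\phi\in\SI$ it equals $e(\phi)-e(\phi\circ\theta)$.

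For even local $K$ let $\delta_K=i\sum_x[v_x(K),\cdot\,]$, and let $\mathcal{G}$ be the group generated by the automorphisms $e^{\delta_K}$ with $K=K^*$. Every $\theta\in\mathcal{G}$ is produced by a uniform operation. Indeed, switch $\Phi$ off along $f(t)\Phi$, where $f$ goes continuously from $1$ to $0$ and has integral zero. Then apply the finitely many $K$'s as successive pulses of area one, and switch $\Phi$ on again in the same manner.

We now recall the NESS of Ruelle \cite{R}. Fix $M\ge0$ and divide $\Z$ into the reservoirs $L=(-\infty,-M-1]$, $R=[M+1,\infty)$ and the small system $\Lambda_M$. Let $V$ be the sum of those $\Phi(X)$ for which $X$ is contained in none of the three parts. Let $\alpha^V_t$ be the dynamics of $\Phi$, and $\alpha_t$ the dynamics with $V$ removed. The initial state $\omega$ is the product of the KMS states of $L$ and $R$ at $\beta_L>\beta_R>0$ and of the tracial state of $\Lambda_M$. A NESS $\omega_+$ is a limit point of the time averages of $\omega\circ\alpha^V_t$. The assumptions of \cite{Y} are the following.
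\begin{description}
\item[(A1)] $\gamma(A)=\lim_{t\to\infty}\alpha_{-t}\circ\alpha_t^V(A)$ exists in norm for all $A\in\A$.
\item[(A2)] $\gamma(\A)=\A_{L\cup R}$.
\item[(A3)] Every $\omega$-normal state converges to $\omega_+$ under $\alpha^V_t$.
\end{description}
Under (A1) we have $\omega_+=\omega\circ\gamma$ and $\gamma\circ\alpha^V_t=\alpha_t\circ\gamma$. The results of section 3.1 use none of these assumptions. Section 3.2 uses (A1) and (A2) only.

\section{The Optimal Extension of the Second Law}
\subsection{General Theory}
For $0\le\sigma\le\log d$ and $\phi\in\SI$ define
\[ E(\sigma)=\min\{e(\psi)\mid\psi\in\SI,\ s(\psi)\ge\sigma\},\qquad W(\phi)=e(\phi)-\int E(s(\nu))\,d\mu_\phi(\nu). \]
By (F1), $E$ is convex, non-decreasing and lower semicontinuous, hence continuous. By (F2), $E(s(\omega_\beta))=e(\omega_\beta)$ for $\beta>0$. We will show that $W(\phi)$ is the optimal work density. We begin with three lemmas on entropy.

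\begin{lem}\label{average}
Let $\psi_n$ be states and $J_n$ intervals with $|J_n|\to\infty$. If $|J_n|^{-1}\sum_{x\in J_n}\psi_n\circ v_x$ converges to $\psi$ in the weak* topology, then $\psi\in\SI$ and
\[ \lim_n\frac{\psi_n(H_{J_n}(\Phi))}{|J_n|}=e(\psi),\qquad\varlimsup_n\frac{S_{J_n}(\psi_n)}{|J_n|}\le s(\psi). \]
\end{lem}
\begin{proof}
Only the last claim needs an argument. Cut an interval $J$ into blocks of length $k$ and two shorter ends, use subadditivity, and average over the $k$ positions of the blocks. For any state $\varphi$ this gives
\begin{equation}\label{sub}
S_J(\varphi)\le\frac1k\sum_{x:\,[x,x+k)\subset J}S_{[x,x+k)}(\varphi)+2k\log d.
\end{equation}
By concavity of the entropy, the upper limit is at most $S_{[0,k)}(\psi)/k$ for every $k$.
\end{proof}

The next lemma assumes no locality of the automorphism, which will be essential in section 3.2. Its first part is due to Lanford and Robinson \cite{LR} for short range dynamics, and is stated for general automorphisms of spin chains in \cite{Mo}. Conservation of energy densities is deduced from that of relative entropy densities also in \cite{JPS}.

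\begin{lem}\label{invariance}
Let $\kappa$ be an automorphism of $\A$ commuting with translations. Then $s(\phi\circ\kappa)=s(\phi)$ for all $\phi\in\SI$. If $\kappa$ also commutes with the dynamics of $\Phi$, then $e(\phi\circ\kappa)=e(\phi)$.
\end{lem}
\begin{proof}
Suppose that $\omega_\beta\circ\kappa=\omega_\beta$. This always holds for $\beta=0$, by uniqueness of the trace. Under the second hypothesis it holds for all $\beta$, by (F2). Let $J=[0,n)$ and $\phi_n=\phi|_{\A_J}\otimes\eta_J$. By (F3),
\[ S\big((\phi_n\circ\kappa)|_{\A_J}\|\rho_J\big)\le S(\phi_n\circ\kappa\|\omega_\beta)+C_\beta=S(\phi_n\|\omega_\beta)+C_\beta\le S\big(\phi|_{\A_J}\|\rho_J\big)+2C_\beta. \]
The averages $n^{-1}\sum_{x\in J}\phi_n\circ v_x$ converge to $\phi$ on local elements, hence on $\A$. Since $\kappa$ commutes with $v_x$, the averages of $\phi_n\circ\kappa$ converge to $\phi\circ\kappa$. Now
\[ S(\psi|_{\A_J}\|\rho_J)=\beta\psi(H_J(\Phi))-S_J(\psi)+\log\mathrm{Tr}\,e^{-\beta H_J(\Phi)}. \]
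Dividing by $n$ and using Lemma \ref{average}, we get $\beta e(\phi\circ\kappa)-s(\phi\circ\kappa)\le\beta e(\phi)-s(\phi)$. The same argument for $\kappa^{-1}$ gives equality. Take $\beta=0$ and then $\beta=1$.
\end{proof}

\begin{lem}\label{count}
Suppose $h\in\A_{[0,k)}$ and $0\le h\le I$. Let $0\le\sigma\le\log d$ and $\delta>0$. For all large $b$, the spectral projection of $h_{[0,b)}$ for the eigenvalues at most $b(E(\sigma)+\delta)$ has rank at least $e^{b(\sigma-\delta)}$.
\end{lem}
\begin{proof}
Let $\psi$ attain $E(\sigma)$, and fix $l\ge k$ with $k/l<\delta/2$. The diagonal of $\psi|_{\A_{[0,l)}}$ in an eigenbasis of $h_{[0,l)}$ is a probability distribution with entropy at least $l\sigma$ and mean eigenvalue at most $lE(\sigma)$. Put $g=\lfloor b/l\rfloor$ and apply the law of large numbers to $g$ independent copies. For large $b$, the operator $\sum_{i=0}^{g-1}h_{[il,(i+1)l)}$ then has at least $e^{b(\sigma-\delta)}$ eigenvalues not exceeding $b(E(\sigma)+\delta/2)$. Its distance from $h_{[0,b)}$ is at most $gk+l\le b\delta/2$. The min-max principle completes the proof.
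\end{proof}

Next we introduce markers. Label an orthonormal basis of each site by the letters $0,\dots,d-1$. For fermions take the occupation number basis, with the letters $0$ and $1$ of opposite parity. On the diagonal operators a state is a probability measure on sequences of letters. For $r\ge2$ and $z\in\{0,1\}^{r-2}$, we call the two words
\[ 0^r\,1\,z\,0\,1,\qquad 0^r\,1\,z\,1\,1 \]
of length $m=2r+1$ markers. Let $P=P_z\in\A_{[0,m)}$ be the projection onto their span. A marker on $[0,m)$ has the letter $1$ at the sites $r$ and $2r$. The initial zeros of a marker starting at $x$, $0<x<m$, would cover one of these sites. Hence markers never overlap:
\begin{equation}\label{overlap}
P\,v_x(P)=0\qquad(0<|x|<m).
\end{equation}
A given state may contain no markers, but an arbitrarily short pulse creates them.

\begin{lem}\label{create}
For each $\phi\in\SI$ and each $z$ there is an even $K=K^*\in\A_{[0,m)}$ such that, for $\mu_\phi$-almost every $\nu$, we have $\nu(e^{t\delta_K}(P))>0$ for all sufficiently small $t>0$.
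\end{lem}
\begin{proof}
If $\nu(P)>0$, the conclusion holds for any $K$ by continuity. Let $\nu(P)=0$, so that $\pi(P)\Omega=0$ in the GNS representation $(\pi,\Omega)$ of $\nu$. On the even part of $\A_{[0,m)}$ consider the complex linear map
\[ B\mapsto\pi(\delta_B(P))\Omega=-i\sum_{|x|<m}\pi(P\,v_x(B))\Omega. \]
Choose a word $u$ of length $m$ with $\nu(|u\rangle\langle u|)>0$, and a marker $u'$, of the same parity in the fermion case. For $B=|u'\rangle\langle u|=PB$, equation (\ref{overlap}) shows that the image is $-i\pi(B)\Omega\neq0$. So the self-adjoint elements in the kernel form a proper real subspace, which has Lebesgue measure zero.

The function $(\nu,K)\mapsto\nu(\delta_K(P)^2)$ is continuous. By Fubini's theorem some $K$ lies outside the kernel for almost every $\nu$ with $\nu(P)=0$. For these $\nu$, the vector $\pi(e^{t\delta_K}(P))\Omega=t\,\pi(\delta_K(P))\Omega+o(t)$ is non-zero for small $t>0$.
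\end{proof}

We call the interval between two consecutive markers a gap. Let $F_n\in\A_{[0,n)}$ be the projection onto the words that contain no marker. For even $X\in F_n\A_{[0,n)}F_n$ put
\[ \widehat X=v_{-m}(P)\,X\,v_n(P). \]
Then $Q_n=\widehat{F_n}$ is the event that $[0,n)$ is a gap. Given $k$ and a finite set $\mathcal{N}$ of integers $n\ge k$, let
\[ \Pi=\sum_{n\in\mathcal{N}}\ \sum_{x:\,[0,k)\subset[x,x+n)}v_x(Q_n) \]
be the event that $[0,k)$ lies in a gap whose length belongs to $\mathcal{N}$.

\begin{lem}\label{gaps}
$\mathrm{(i)}$ Operators $v_x(\widehat X)$ and $v_{x'}(\widehat{X'})$ belonging to different intervals $[x,x+n)\neq[x',x'+n')$ commute.\\
$\mathrm{(ii)}$ Let $\psi$ be a translationally invariant positive functional with $\psi(I)\le1$, and let $A\in\A_{[0,k)}$ be even. Then $\sum_{n\in\mathcal{N}}n\,\psi(Q_n)\le\psi(I)$ and
\[ \Big|\psi(A)-\sum_{n\in\mathcal{N}}\psi(Q_nA_{[0,n)}Q_n)\Big|\le2\|A\|\,\psi(I-\Pi)^{1/2}. \]
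\end{lem}
\begin{proof}
(i) If the two intervals cannot both be gaps, then $v_x(Q_n)v_{x'}(Q_{n'})=0$ and both products vanish. Otherwise they are separated by at least $m$ sites. Then $v_x(X)$ is supported away from $v_{x'}(\widehat{X'})$, and conversely. The remaining factors are diagonal.

(ii) The events that $0$ lies in a specified gap are mutually exclusive, which gives the first inequality. By (\ref{overlap}), each summand of $\Pi$ is a product of two diagonal projections. The first says that no marker meets $[0,k)$. The second specifies the positions of the last marker entirely to the left of $[0,k)$ and of the first marker entirely to its right. The projections of the second kind are mutually orthogonal, and they commute with $A$ because they are supported outside $[0,k)$. So $\Pi A\Pi$ has no cross terms, and translation invariance gives
\[ \psi(\Pi A\Pi)=\sum_{n\in\mathcal{N}}\psi(Q_nA_{[0,n)}Q_n). \]
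Apply the Cauchy--Schwarz inequality to $A-\Pi A\Pi=(I-\Pi)A+\Pi A(I-\Pi)$.
\end{proof}

We can now compress the state inside each gap, as in quantum source coding \cite{BKSS}, and move it to a subspace of low energy without changing the markers.

\begin{thm}[optimal work density]\label{general}
For every translationally invariant finite range interaction $\Phi$ and every $\phi\in\SI$,
\[ \sup_{\Phi_\cdot\ \mathrm{cyclic}}w(\phi,\Phi_\cdot)=\sup_{\Phi_\cdot\ \mathrm{uniform}}w(\phi,\Phi_\cdot)=\sup_{\theta\in\mathcal{G}}\big(e(\phi)-e(\phi\circ\theta)\big)=W(\phi). \]
\end{thm}
\begin{proof}
Write $\mu=\mu_\phi$. For any cyclic operation and any $\nu\in\SI$, the state $\nu(U_N^*\cdot U_N)$ has the same entropy on $\Lambda_N$ as $\nu$. Lemma \ref{average}, applied along subsequences, gives
\[ \varliminf_N|\Lambda_N|^{-1}\nu(U_N^*H_{\Lambda_N}(\Phi)U_N)\ge E(s(\nu)). \]
By Fatou's lemma $w(\phi,\Phi_\cdot)\le W(\phi)$.

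It remains to approach $W(\phi)$ with $\theta\in\mathcal{G}$. As $\mathcal{G}$ does not depend on $\Phi$, we may shift and rescale $h$ so that $0\le h\le I$. Let $0<\epsilon<1$. Choose $0<\delta<\epsilon$ such that $|E(\sigma)-E(\sigma')|\le\epsilon$ for $|\sigma-\sigma'|\le4\delta$, and
\begin{equation}\label{top}
e(\psi)\le E(s(\psi))+\epsilon\qquad\text{if }\psi\in\SI,\ s(\psi)\ge\log d-4\delta.
\end{equation}
The latter is possible because $s(\psi)\to\log d$ forces $\psi\to\tau$.

\medskip\noindent\emph{Step 1: sorting the ergodic components.}
Let $\nu$ be ergodic with $s(\nu)<\log d-4\delta$. There are a length $l$, a faithful even density matrix $\rho\in\A_{[0,l)}$ and a rational number $\sigma$ such that $c=-l^{-1}\log\rho$ satisfies $\nu(c)<\sigma<s(\nu)+\delta$. We may take $\rho$ from a fixed countable set. Hence, up to a set of measure less than $\epsilon$, these $\nu$ fall into finitely many disjoint non-empty Borel sets $\mathcal{E}_1,\dots,\mathcal{E}_q$, on each of which one pair $(c_j,\sigma_j)$ works. Order them so that $\sigma_1\le\dots\le\sigma_q$, and put
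\[ \phi_j=\int_{\mathcal{E}_j}\nu\,d\mu(\nu),\qquad E_j=E(\sigma_j+3\delta). \]
Note that $\sigma_j+3\delta<\log d$, and that $E_j\le E(s(\nu))+\epsilon$ on $\mathcal{E}_j$.

Let $\bar c_j=a^{-1}\sum_{x=0}^{a-1}v_x(c_j)$, and let $D_j$ be the positive part of $\bar c_j-\sigma_jI$. By ergodicity and dominated convergence we can fix $a$ so large that $\sum_j\phi_j(D_j)<\epsilon^2\delta$. Fix $k$ with $h,\bar c_j,D_j\in\A_{[0,k)}$. Inequality (\ref{sub}) and the positivity of the relative entropy bound $S_J(\psi)$ by $\psi((c_j)_J)$ plus a constant. Also $(c_j)_J-(\bar c_j)_J$ is bounded uniformly in $J$, and $\bar c_j\le\sigma_jI+D_j$. So there is a constant $C$ such that
\begin{equation}\label{code}
S_J(\psi)\le\sigma_j|J|+\psi((D_j)_J)+C
\end{equation}
for all $j$, all intervals $J$ and all states $\psi$. Finally fix $\eta>0$ with $2\sqrt\eta\sum_j(1+\|D_j\|)\le\epsilon^2\delta$.

\medskip\noindent\emph{Step 2: placing the markers.}
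Take $r$ large. All the conditions on $r$ used below involve only the quantities fixed so far. The $2^{r-2}$ projections $P_z$ are orthogonal, so one of them satisfies $\phi(P)\le2^{2-r}$. Let $\theta'=e^{t\delta_K}$ with $K$ from Lemma \ref{create}, and write $\phi'=\phi\circ\theta'$, $\phi_j'=\phi_j\circ\theta'$. For small $t>0$,
\[ \phi'(P)<2^{3-r},\qquad\sum_j\phi_j'(D_j)<\epsilon^2\delta,\qquad\mu\{\nu\mid\nu(\theta'(P))=0\}<\eta/3. \]
Each $\nu\circ\theta'$ is ergodic, and so is the measure that it defines on sequences of letters. Therefore, with $\phi'$-probability at least $1-\eta/3$, markers occur infinitely often in both directions. The probability that a marker meets $[-r^2,r^2]$ is at most $(2r^2+m)2^{3-r}<\eta/3$. Outside these two exceptional events, $[0,k)$ lies in a finite gap of length at least $r^2$. So for $\mathcal{N}=\{r^2,\dots,n_1\}$ with $n_1$ large,
\begin{equation}\label{cover}
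\phi_j'(I-\Pi)\le\phi'(I-\Pi)\le\eta.
\end{equation}

\medskip\noindent\emph{Step 3: the unitary in one gap.}
Let $n\in\mathcal{N}$. Regard $F_n(D_j)_{[0,n)}F_n$ as an operator on $\mathrm{Ran}F_n$, and let $G_{n,j}$ be its spectral projection for the eigenvalues at most $\delta n$. Applying (\ref{code}) to the normalized projection gives $\mathrm{rank}\,G_{n,j}\le e^{n(\sigma_j+\delta)+C}$. Hence the even projections $\overline G_{n,j}=G_{n,1}\vee\dots\vee G_{n,j}$ increase with $j$ and satisfy
\begin{equation}\label{rank}
\mathrm{rank}\,\overline G_{n,j}\le q\,e^{n(\sigma_j+\delta)+C}.
\end{equation}

Let $Y_j$ be the spectral projection of $h_{[0,r-1)}$ for the eigenvalues at most $(r-1)(E_j+\delta)$. By Lemma \ref{count} its rank is at least $e^{(r-1)(\sigma_j+2\delta)}$. With $g=\lfloor(n-1)/r\rfloor$, define
\[ Y_{n,j}=\big(Y_j\otimes|1\rangle\langle1|\big)^{\otimes g}\otimes|1\rangle\langle1|^{\otimes(n-gr-1)}\otimes I\in\A_{[0,n)}, \]
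where the last factor acts on one site. These even projections increase with $j$. They exclude $r$ consecutive zeros, so $Y_{n,j}\le F_n$. Since $n\ge r^2$, we have $g(r-1)\ge n(1-2/r)$, and the rank of $Y_{n,j}$ is at least $e^{n(1-2/r)(\sigma_j+2\delta)}$. For fermions this holds in each parity sector, because the last site is free. For large $r$ this number exceeds the right side of (\ref{rank}) for all $n\ge r^2$. Moreover, at most $r+gk\le n(k+1)/r\le\delta n$ terms of $h_{[0,n)}$ fail to lie within one of the $g$ blocks of length $r-1$. Thus
\[ Y_{n,j}h_{[0,n)}Y_{n,j}\le n(E_j+2\delta)Y_{n,j}. \]

In $\mathrm{Ran}F_n$, or in each of its parity sectors, choose orthonormal bases adapted to the two increasing families, and map the first basis to the second in order. This gives an even $K_n=K_n^*\in F_n\A_{[0,n)}F_n$ such that $e^{-iK_n}$ maps $\mathrm{Ran}\,G_{n,j}$ into $\mathrm{Ran}\,Y_{n,j}$ for every $j$. Set
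\[ X_n=F_ne^{iK_n}h_{[0,n)}e^{-iK_n}F_n. \]
For $G=G_{n,j}$ and $G'=F_n-G$ we have
\[ GX_nG\le n(E_j+2\delta)F_n,\qquad G'X_nG'\le nG'\le\delta^{-1}F_n(D_j)_{[0,n)}F_n. \]
Since $X_n\ge0$, also $X_n\le(1+\epsilon)GX_nG+(1+\epsilon^{-1})G'X_nG'$. Therefore, for every $j$,
\begin{equation}\label{gapenergy}
X_n\le n(E_j+5\epsilon)F_n+\frac2{\epsilon\delta}F_n(D_j)_{[0,n)}F_n.
\end{equation}

\medskip\noindent\emph{Step 4: the operation.}
Let $K'=\sum_{n\in\mathcal{N}}\widehat{K_n}$, $\theta''=e^{\delta_{K'}}$ and $\theta=\theta'\circ\theta''\in\mathcal{G}$. By Lemma \ref{gaps}(i) all the $v_x(\widehat{K_n})$ commute, and
\[ \theta''(\Pi)=\Pi,\qquad\theta''(Q_nh_{[0,n)}Q_n)=\widehat{X_n}. \]
Apply Lemma \ref{gaps}(ii), first to $\phi_j'\circ\theta''$ and then to $\phi_j'$. With (\ref{cover}) and (\ref{gapenergy}) we obtain
\begin{align*}
\phi_j(\theta(h))&\le2\sqrt\eta+\sum_{n\in\mathcal{N}}\phi_j'(\widehat{X_n})\\
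&\le2\sqrt\eta+(E_j+5\epsilon)\mu(\mathcal{E}_j)+\frac2{\epsilon\delta}\big(\phi_j'(D_j)+2\sqrt\eta\,\|D_j\|\big).
\end{align*}
Summing over $j$,
\[ \sum_j\phi_j(\theta(h))\le\sum_j\int_{\mathcal{E}_j}\big(E(s(\nu))+6\epsilon\big)d\mu(\nu)+5\epsilon. \]
A component with $s(\nu)\ge\log d-4\delta$ satisfies $\nu(\theta(h))\le E(s(\nu))+\epsilon$, by Lemma \ref{invariance} and (\ref{top}). The components discarded in Step 1 contribute at most $\epsilon$. Altogether $e(\phi\circ\theta)\le\int E(s(\nu))\,d\mu(\nu)+12\epsilon$.
\end{proof}

For ergodic $\phi$ we have $W(\phi)=e(\phi)-E(s(\phi))$, which is the large scale limit of the upper bound of \cite{HU2}. For other states $W(\phi)$ can be smaller than that bound. For example, it vanishes on any mixture of the states $\omega_\beta$, $\beta>0$. The theorem also gives a converse to the law of increasing entropy proved in \cite{CYHS}.

\begin{cor}
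Let $\nu$ be ergodic and $\psi\in\SI$. Then $\psi$ lies in the weak* closure of $\{\nu\circ\theta\mid\theta\in\mathcal{G}\}$ if and only if $s(\psi)\ge s(\nu)$.
\end{cor}
\begin{proof}
Necessity follows from Lemma \ref{invariance} and upper semicontinuity. For sufficiency, form the periodic product of copies of $\psi|_{\A_{[0,l)}}$ and average it over translations. The resulting states are ergodic, have mean entropy $S_{[0,l)}(\psi)/l\ge s(\psi)$, and tend to $\psi$. So we may assume that $\psi$ is ergodic. Given finitely many even local $A_i=A_i^*$ and $\epsilon>0$, the operator
\[ h'=\sum_i\Big(\frac1a\sum_{x=0}^{a-1}v_x(A_i)-\psi(A_i)\Big)^2 \]
satisfies $\psi(h')<\epsilon^2$ for large $a$. Theorem \ref{general}, with $h'$ in place of $h$, gives $\theta\in\mathcal{G}$ with $\nu(\theta(h'))<\epsilon^2$. Hence $|\nu(\theta(A_i))-\psi(A_i)|<\epsilon$ for all $i$.
\end{proof}

Theorem \ref{general} applies to a NESS even when no scattering theory is available. For instance, (A3) alone implies $\omega_+\in\SI$. Indeed, $\omega$ and $\omega\circ v_1$ are KMS states of interactions that differ in finitely many terms, so $\omega\circ v_1$ is $\omega$-normal, and $v_1$ commutes with $\alpha^V_t$. If a NESS is not translationally invariant, a uniform operation extracts from it the maximum of $e(\phi)-e(\phi\circ\theta)$ over the limit points $\phi$ of $|\Lambda_N|^{-1}\sum_{x\in\Lambda_N}\omega_+\circ v_x$. The optimum over uniform operations is then the supremum of $W(\phi)$ over these limit points.

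\subsection{Work Density in Non-Equilibrium Steady States}
We now assume (A1) and (A2) and compute $W(\omega_+)$. For $a,b>0$, let $\omega_+^{a,b}$ be the NESS obtained when the left and right reservoirs have inverse temperatures $a$ and $b$. Since $\gamma$ is an isomorphism from $(\A,\alpha^V)$ onto $(\A_{L\cup R},\alpha)$, the state $\omega_+^{\beta,\beta}$ is a KMS state, and so $\omega_+^{\beta,\beta}=\omega_\beta$.

The idea is to take two copies of the chain and exchange their right reservoirs in the remote past. Let $\tilde\A$ be the chain with two copies of the spin, or of the fermion modes, at each site. Each copy carries the interaction $\Phi$. This is again a system of the type considered in section 2. Its coupled and decoupled dynamics are denoted by $\tilde\alpha^V_t$ and $\tilde\alpha_t$.

\begin{lem}\label{swap}
Under $\mathrm{(A1),(A2)}$ there is an automorphism $\kappa$ of $\tilde\A$ that commutes with $\tilde\alpha^V_t$ and with translations, such that for all $a,b,a',b'>0$
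\begin{equation}\label{exchange}
(\omega_+^{a,b}\otimes\omega_+^{a',b'})\circ\kappa=\omega_+^{a,b'}\otimes\omega_+^{a',b}.
\end{equation}
Moreover, each $\omega_+^{a,b}$ is translationally invariant and ergodic.
\end{lem}
\begin{proof}
The two copies generate $\tilde\A$. Hence $\tilde\gamma=\lim_{t\to\infty}\tilde\alpha_{-t}\circ\tilde\alpha^V_t$ exists, acts as $\gamma$ on each copy, and has range $\tilde\A_{L\cup R}$. For $X\subset\Z$, let $\xi_X$ be the automorphism that exchanges the two copies at the sites of $X$. Put
\[ \kappa=\tilde\gamma^{-1}\circ\xi_R\circ\tilde\gamma. \]
As $\xi_R$ commutes with $\tilde\alpha_t$, $\kappa$ commutes with $\tilde\alpha_t^V$. On $\tilde\A_{L\cup R}$ the initial state is a product of four even states, two of which are exchanged by $\xi_R$. This gives (\ref{exchange}).

Let $X$ be either $R$ or $R\cup\{M\}$. In both cases $\xi_X=\xi_R$ on $\tilde\A_{L\cup R}$, so $\xi_X\circ\tilde\alpha_t\circ\tilde\gamma=\tilde\alpha_t\circ\tilde\gamma\circ\kappa$. Since $\|\tilde\alpha_t^V(A)-\tilde\alpha_t\circ\tilde\gamma(A)\|\to0$ for every $A$, it follows that
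\[ \kappa(A)=\lim_{t\to\infty}\tilde\alpha^V_{-t}\circ\xi_X\circ\tilde\alpha^V_t(A) \]
for both choices of $X$. But $v_1$ commutes with $\tilde\alpha_t^V$, and $v_{-1}\circ\xi_R\circ v_1=\xi_{R\cup\{M\}}$. Therefore $v_{-1}\circ\kappa\circ v_1=\kappa$.

The state $\omega_a\otimes\omega_b$ is the KMS state of a translationally invariant finite range interaction on $\tilde\A$, so it is ergodic. Hence $\omega_+^{a,b}\otimes\omega_+^{b,a}=(\omega_a\otimes\omega_b)\circ\kappa$ is invariant and ergodic. By the criterion in (F1), so is its restriction to the first copy.
\end{proof}

\begin{lem}\label{split}
Under $\mathrm{(A1),(A2)}$ there are measurable functions $\chi_L,\chi_R\ge0$ on $(0,\infty)$, independent of $\beta_L,\beta_R$, such that $\chi_L+\chi_R=p''$ and, for every $\beta>0$,
\begin{align}
e(\omega_+)-e(\omega_\beta)&=\int_{\beta_R}^\beta\chi_R(b)\,db-\int_\beta^{\beta_L}\chi_L(b)\,db,\label{de}\\
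s(\omega_+)-s(\omega_\beta)&=\int_{\beta_R}^\beta b\,\chi_R(b)\,db-\int_\beta^{\beta_L}b\,\chi_L(b)\,db.\label{ds}
\end{align}
If $\Phi$ is invariant under the reflection $x\mapsto-x$, then $\chi_L=\chi_R=p''/2$.
\end{lem}
\begin{proof}
Energy and entropy densities are additive over the two copies. Lemma \ref{invariance} on $\tilde\A$, together with (\ref{exchange}) for $a'=b'=1$, gives
\[ e(\omega_+^{a,b})+e(\omega_1)=e(\omega_+^{a,1})+e(\omega_+^{1,b}), \]
and the same identity for $s$. So there are functions $e_L,e_R,s_L,s_R$ with
\[ e(\omega_+^{a,b})=e_L(a)+e_R(b),\qquad s(\omega_+^{a,b})=s_L(a)+s_R(b). \]
The state $\omega_+^{b,b}=\omega_b$ maximizes $s-be$. Compare it with $\omega_+^{a,b}$ and $\omega_+^{b,a}$, and then interchange $a$ and $b$. For $\#=L,R$ we find
\begin{equation}\label{clausius}
a\big(e_\#(a)-e_\#(b)\big)\le s_\#(a)-s_\#(b)\le b\big(e_\#(a)-e_\#(b)\big).
\end{equation}
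In particular $e_L$ and $e_R$ are non-increasing. Their sum $-p'$ is smooth, so both are locally Lipschitz. Put $\chi_\#=-e_\#'$ where the derivatives exist, and $\chi_\#=p''/2$ on the remaining null set. By (\ref{clausius}), $s_\#$ is locally Lipschitz and $s_\#'(b)=-b\chi_\#(b)$ almost everywhere. Integration gives (\ref{de}) and (\ref{ds}).

If $\Phi$ is reflection invariant, the reflection commutes with $\gamma$, preserves $e$, and maps $\omega_+^{a,b}$ to $\omega_+^{b,a}$. Then $e_L-e_R$ is constant.
\end{proof}

Combining these lemmas with Theorem \ref{general} gives our main result. We write $w_{\max}$ for the supremum of $w(\omega_+,\Phi_\cdot)$ over all cyclic operations.

\begin{thm}[the optimal work relation in NESS]\label{main}
Assume $\mathrm{(A1),(A2)}$. There is $\beta_*\in[\beta_R,\beta_L]$ with $s(\omega_{\beta_*})=s(\omega_+)$, and
\begin{align}
w_{\max}&=e(\omega_+)-e(\omega_{\beta_*})\notag\\
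&=\min_{\beta_R\le\beta\le\beta_L}\frac1\beta\left[\int_{\beta_R}^\beta(\beta-b)\chi_R(b)\,db+\int_\beta^{\beta_L}(b-\beta)\chi_L(b)\,db\right].\label{formula}
\end{align}
The supremum over uniform operations has the same value. Furthermore,
\begin{equation}\label{bounds}
w_{\max}\le\frac{\beta_L-\beta_R}{\beta_L+\beta_R}\big(e(\omega_{\beta_R})-e(\omega_{\beta_L})\big),\qquad
w_{\max}\le\frac{(\beta_L-\beta_R)^2}{2(\beta_L+\beta_R)}\max_{[\beta_R,\beta_L]}p''.
\end{equation}
If $\Phi$ is reflection invariant, then
\begin{equation}\label{symmetric}
w_{\max}=\frac{e(\omega_{\beta_L})+e(\omega_{\beta_R})}2-e(\omega_{\beta_*}),\qquad s(\omega_{\beta_*})=\frac{s(\omega_{\beta_L})+s(\omega_{\beta_R})}2.
\end{equation}
\end{thm}
\begin{proof}
The right side of (\ref{ds}) is continuous in $\beta$, non-positive at $\beta_R$ and non-negative at $\beta_L$. So $\beta_*$ exists. As $\omega_+$ is ergodic, Theorem \ref{general} shows that both suprema equal
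\[ e(\omega_+)-E(s(\omega_{\beta_*}))=e(\omega_+)-e(\omega_{\beta_*}). \]
For any $\beta>0$, (F2) gives $s(\omega_{\beta_*})-\beta e(\omega_{\beta_*})\le s(\omega_\beta)-\beta e(\omega_\beta)$. This means that
\[ w_{\max}\le e(\omega_+)-e(\omega_\beta)-\frac1\beta\big(s(\omega_+)-s(\omega_\beta)\big), \]
with equality at $\beta=\beta_*$. Inserting (\ref{de}) and (\ref{ds}) yields (\ref{formula}).

Now take $\beta=\bar\beta=(\beta_L+\beta_R)/2$ in (\ref{formula}) and use $\chi_\#\le p''$:
\[ w_{\max}\le\frac1{\bar\beta}\int_{\beta_R}^{\beta_L}|b-\bar\beta|\,p''(b)\,db. \]
Bounding either factor of the integrand by its maximum gives (\ref{bounds}). Finally, if $\chi_L=\chi_R=p''/2$, then (\ref{de}) and (\ref{ds}) say that $e(\omega_+)$ and $s(\omega_+)$ are the means of their equilibrium values at $\beta_L$ and $\beta_R$. This gives (\ref{symmetric}).
\end{proof}

The heat capacity per site of the chain is $\beta^2p''(\beta)$. Formula (\ref{formula}) is the classical maximal work \cite{LL} obtained by reversibly equalizing the temperatures of two bodies with heat capacities $\beta^2\chi_L$ and $\beta^2\chi_R$. In the NESS both bodies occupy the whole line. In the reflection invariant case, expanding (\ref{formula}) at fixed $\bar\beta$ gives
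\[ w_{\max}=\frac{p''(\bar\beta)}{8\bar\beta}(\beta_L-\beta_R)^2+O\big((\beta_L-\beta_R)^3\big), \]
so the order in (\ref{bounds}) cannot be improved.

We add two remarks on the scope of the results. First, $w_{\max}$ is a supremum. The range of our uniform operations grows as the error tends to $0$, and we do not claim that a single operation attains it. Second, as far as we know, (A1) and (A2) have been verified for translationally invariant chains only in quasi-free models. Theorem \ref{general} holds without them, but we have not proved (\ref{bounds}) in that generality.

\section{Example: free lattice fermion}
Let $\Phi(\{n,n+1\})=-\frac12(a_n^*a_{n+1}+a_{n+1}^*a_n)$, with all other terms zero. This model is reflection invariant and satisfies (A1), (A2) \cite[section 4]{Y}. Its pressure is
\[ p(\beta)=\frac1{2\pi}\int_{-\pi}^\pi\log(1+e^{\beta\cos k})\,dk. \]
Since $e(\omega_\beta)=-p'(\beta)$ and $s(\omega_\beta)=p(\beta)-\beta p'(\beta)$, equation (\ref{symmetric}) determines $w_{\max}$ at all temperatures. We have
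\[ 0\le p'(\beta)\le\frac1\pi,\qquad0<p''(\beta)=\frac1{2\pi}\int_{-\pi}^\pi\frac{\cos^2k}{4\cosh^2(\frac\beta2\cos k)}\,dk\le\frac18. \]
Put $\chi_L=\chi_R=p''/2$ in (\ref{formula}). Either choosing $\beta=\bar\beta$, or using $\chi_\#\le1/16$ and minimizing over $\beta$, we obtain
\[ 0<w_{\max}\le\min\left\{\frac1{2\pi}\,\frac{\beta_L-\beta_R}{\beta_L+\beta_R},\ \frac18\left(\sqrt{\frac{\beta_L^2+\beta_R^2}2}-\frac{\beta_L+\beta_R}2\right)\right\}. \]
For this model \cite{Y} estimates the coefficient in (\ref{old}) by $c\le4\sqrt{1-4/\pi^2}$. Our first expression improves the resulting bound by a factor greater than $19$ at all temperatures. The second is quadratic in $\beta_L-\beta_R$ near equilibrium. It is asymptotically exact as $\beta_L,\beta_R\to0$, because $p''(0)=1/8$.

Although the model is free, a uniform operation must contain interactions in order to extract any work. The NESS is quasi-free, and for $0<k<\pi$ its occupation numbers $\rho(k),\rho(-k)$ are the two Fermi functions $(1+e^{-\beta_\#\cos k})^{-1}$, $\#=L,R$ \cite{Y}. The energy density is
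\[ -\frac1{2\pi}\int_0^\pi\cos k\,\big(\rho(k)+\rho(-k)-1\big)\,dk, \]
and the bracket has the sign of $\cos k$. A uniform operation that is quadratic in $a_n,a_n^*$ conjugates the covariance matrix $\mathrm{diag}(\rho(k),1-\rho(-k))$ by a unitary for each $k$. This cannot increase the modulus of the difference of its diagonal entries, so $w\le0$. Quadratic protocols therefore have to break translation invariance, as the Bragg pulses of \cite{VSW} do. The operations of Theorem \ref{general} keep this symmetry and come arbitrarily close to $w_{\max}$.

\begin{thebibliography}{99}
\bibitem{PW} W. Pusz and S. L. Woronowicz, Commun. Math. Phys. 58 (1978) 273.
\bibitem{L} A. Lenard, J. Stat. Phys. 19 (1978) 575.
\bibitem{Y} K. Yamaga, The second law-type work relation in non-equilibrium steady states in one-dimensional quantum lattice systems, arXiv:1810.12530.
\bibitem{ABN} A. E. Allahverdyan, R. Balian and Th. M. Nieuwenhuizen, Europhys. Lett. 67 (2004) 565.
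\bibitem{AF} R. Alicki and M. Fannes, Phys. Rev. E 87 (2013) 042123.
\bibitem{HU1} A. Hokkyo and M. Ueda, Phys. Rev. Lett. 134 (2025) 010406.
\bibitem{CYHS} Y. Chiba, Y. Yoneta, R. Hamazaki and A. Shimizu, Second law of thermodynamics in closed quantum many-body systems, arXiv:2602.06657.
\bibitem{HU2} A. Hokkyo and M. Ueda, Work extraction across a thermodynamic hierarchy in quantum many-body systems, arXiv:2608.31001.
\bibitem{FSKNB} P. Faist, T. Sagawa, K. Kato, H. Nagaoka and F. G. S. L. Brand\~ao, Phys. Rev. Lett. 123 (2019) 250601.
\bibitem{MWT} Y. Mori, K. Watanabe and R. Takagi, Universal work extraction for correlated quantum states on 1D spin chains, arXiv:2612.49181.
\bibitem{H} G. A. Hedlund, Math. Systems Theory 3 (1969) 320.
\bibitem{KS} M. Keane and M. Smorodinsky, Ann. of Math. 109 (1979) 397.
\bibitem{As} W. H. Aschbacher, Non-zero entropy density in the XY chain out of equilibrium, arXiv:math-ph/0603049.
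\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics} 1, 2, 2nd ed., Springer, 1987, 1997.
\bibitem{OP} M. Ohya and D. Petz, \emph{Quantum Entropy and Its Use}, Springer, 1993.
\bibitem{AM} H. Araki and H. Moriya, Rev. Math. Phys. 15 (2003) 93.
\bibitem{A2} H. Araki, Commun. Math. Phys. 44 (1975) 1.
\bibitem{A1} H. Araki, Commun. Math. Phys. 14 (1969) 120.
\bibitem{R} D. Ruelle, J. Stat. Phys. 98 (2000) 57.
\bibitem{LR} O. E. Lanford and D. W. Robinson, Commun. Math. Phys. 9 (1968) 327.
\bibitem{Mo} A. Mohari, Translation invariant state and its mean entropy-II, arXiv:math/0701186.
\bibitem{JPS} V. Jak\v{s}i\'c, C.-A. Pillet and A. Szczepanek, Approach to equilibrium in translation-invariant quantum systems: structural results II, arXiv:2610.21475.
\bibitem{BKSS} I. Bjelakovi\'c, T. Kr\"uger, R. Siegmund-Schultze and A. Szko{\l}a, Invent. Math. 155 (2004) 203.
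\bibitem{LL} L. D. Landau and E. M. Lifshitz, \emph{Statistical Physics}, Part 1, 3rd ed., Pergamon, 1980, \S19.
\bibitem{VSW} W. Verstraelen, D. Sels and M. Wouters, Unitary work extraction from a Generalized Gibbs Ensemble using Bragg scattering, arXiv:1702.07654.
\end{thebibliography}

\end{document}
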